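\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[The Weinstock inequality fails in higher dimensions]
{A short proof that the Weinstock inequality fails in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fraser and Schoen that, for $n\geq 3$, some smooth contractible domain in $\mathbb{R}^n$ has the boundary volume of the unit ball and a larger first Steklov eigenvalue. As in their work, the example is a spherical shell with a thin tube removed. We treat the shell by completing a square, and the tube by one Hardy inequality and the min-max principle. No limit of eigenfunctions is taken, and there are no corners to smooth. The argument also recovers their theorem on boundary connectedness.
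\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the maximization of the first nonzero Steklov eigenvalue when the boundary volume is prescribed. A compact connected Riemannian manifold $\Omega^n$ with smooth nonempty boundary has Steklov eigenvalues $0=\sigma_0<\sigma_1\leq\sigma_2\leq\cdots$, with smooth eigenfunctions, and
\begin{equation}\label{equation:minmax}
 \sigma_k(\Omega)=\min_{E}\ \max_{u\in E\setminus\{0\}}
 \frac{\int_\Omega|\nabla u|^2}{\int_{\partial\Omega}u^2},
\end{equation}
where $E$ runs over the $(k+1)$-dimensional subspaces of $W^{1,2}(\Omega)$. We write $\bar\sigma_1(\Omega)=\sigma_1(\Omega)|\partial\Omega|^{\frac1{n-1}}$ for the scale invariant eigenvalue. Domains are taken to include their boundaries.

R. Weinstock \cite{W} proved that the disk maximizes $\bar\sigma_1$ among simply connected plane domains. In higher dimensions the ball is the maximizer among convex domains \cite{BFNT}, and more generally among outward-minimizing ones \cite{GWZ}. If the volume is prescribed instead, it maximizes $\sigma_1$ among all domains, by a theorem of F. Brock \cite{Br}. A. Fraser and R. Schoen discovered that for $n\geq3$ Weinstock's topological hypothesis is no longer enough. Our purpose is to give a simple proof of their result \cite[Theorem 1.1]{FS}.

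\begin{theorem}\label{theorem:ball}
Let $n\geq3$ and let $\mathbb{B}_1\subset\mathbb{R}^n$ be the unit ball. Some smooth domain $\Omega\subset\mathbb{R}^n$ which is diffeomorphic to $\mathbb{B}_1$, and hence contractible, satisfies $|\partial\Omega|=|\partial\mathbb{B}_1|$ and $\sigma_1(\Omega)>\sigma_1(\mathbb{B}_1)=1$.
\end{theorem}

The shape of the example is due to Fraser and Schoen: a shell with a small cavity does better than the ball, and a thin tube drilled from the cavity to the outside makes it contractible. The difficulty is to show that the tube does not lower $\sigma_1$ appreciably (see the account in \cite[Section 4.2.1]{CGGS}). The proof in \cite{FS} extracts a limit of eigenfunctions by elliptic estimates, rules out concentration on the tube, removes the singularity of the limit along the axis, and identifies the limit as a first eigenfunction. The corners of the domain must then be smoothed. H. Hong \cite{Ho} extended this scheme to all eigenvalues and to all surgeries of codimension at least two. A general stability theorem for Steklov spectra, based on uniform $L^\infty$ bounds for eigenfunctions, is given in \cite{BGT}.

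We replace all of these steps by one inequality, Lemma \ref{lemma:hardy}, which is the divergence theorem for an explicit vector field on a domain that is smooth from the outset. It shows that a function of bounded energy can be cut off near the tube at a uniformly small cost. The drilled and undrilled domains therefore have almost the same test functions, and \eqref{equation:minmax} does the rest. This works on any manifold, so we also obtain the second theorem of \cite{FS}.

\begin{theorem}\label{theorem:connected-boundary}
Let $\Omega^n$, $n\geq3$, be a compact connected Riemannian manifold with nonempty boundary. Then $\Omega$ contains smooth subdomains $\Omega'$ with connected boundary for which $|\Omega'|$, $|\partial\Omega'|$ and $\sigma_1(\Omega')$ are simultaneously as close as we wish to $|\Omega|$, $|\partial\Omega|$ and $\sigma_1(\Omega)$.
\end{theorem}

In Section \ref{section:annulus} we bound the first eigenvalue of a shell from below. Its asymptotic expansion was computed by E. Martel (see \cite[Remark 4.2.8]{GP}) and in \cite[Proposition 3.1]{FS}. We need only an inequality, and obtain it by the classical device of Jacobi and Picone.

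In Section \ref{section:surgery} we drill the tube and prove both theorems. The ingredients have a long history. The weight is that of Leray's Hardy inequality in the plane \cite{L}, and vector fields are a standard way to prove such inequalities \cite{Mi}. Cutting off near a set of small capacity is a familiar tool in spectral convergence \cite{RT, AP}, and a Hardy inequality on perforated balls is used for Neumann eigenvalues in \cite{FLO}. Our contribution is to combine these ideas in a single estimate, uniform in the width of the tube, which controls the interior and the boundary together.

\section{The first Steklov eigenvalue of a spherical shell}\label{section:annulus}

Let $A_\epsilon=\{x\in\mathbb{R}^n:\epsilon\leq|x|\leq1\}$, with polar coordinates $x=r\theta$. The cavity adds boundary volume of order $\epsilon^{n-1}$, and the next proposition shows that it lowers $\sigma_1$ by at most $n\epsilon^n$.

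\begin{proposition}\label{proposition:shell}
If $n\geq3$ and $0<\epsilon\leq\frac12$, then $\sigma_1(A_\epsilon)\geq1-n\epsilon^n$. In particular $\bar\sigma_1(A_\epsilon)>\bar\sigma_1(\mathbb{B}_1)$ for $\epsilon=n^{-2}$.
\end{proposition}

\begin{proof}
A first eigenfunction has boundary mean zero, so adding a constant to it cannot raise its Rayleigh quotient. It therefore suffices to prove
\begin{equation}\label{equation:shell}
 \int_{A_\epsilon}|\nabla u|^2\geq(1-n\epsilon^n)\int_{\partial A_\epsilon}u^2
\end{equation}
for smooth $u$ with mean zero on the unit sphere. Write $u=f(r)+v$, where $f(r)$ is the mean of $u$ on the sphere of radius $r$. The two summands are orthogonal for both sides of \eqref{equation:shell}, so we may treat them separately.

Since $f(1)=0$ and $\int_\epsilon^1r^{1-n}\,dr\leq\epsilon^{2-n}$, the Schwarz inequality gives
\[
 \epsilon^{n-1}f(\epsilon)^2\leq\epsilon\int_\epsilon^1(f')^2r^{n-1}\,dr,
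\]
which implies \eqref{equation:shell} for $f$.

For $v$, put $h=r+\epsilon^nr^{1-n}$ and $p=h'/h$. From $(r^{n-1}h')'=(n-1)r^{n-3}h$ we get
\[
 \Big(v_r^2+\frac{n-1}{r^2}v^2\Big)r^{n-1}
 =(v_r-pv)^2r^{n-1}+\partial_r\big(r^{n-1}pv^2\big).
\]
The function $v$ has mean zero on each sphere, and the first nonzero Laplace eigenvalue of $\mathbb{S}^{n-1}$ is $n-1$. Hence
\[
 \int_{A_\epsilon}|\nabla v|^2
 \geq\int_{A_\epsilon}\Big(v_r^2+\frac{n-1}{r^2}v^2\Big)
 \geq p(1)\int_{r=1}v^2-p(\epsilon)\int_{r=\epsilon}v^2.
\]
As $p(1)=1-\frac{n\epsilon^n}{1+\epsilon^n}$ and $-p(\epsilon)=\frac{n-2}{2\epsilon}\geq1$, this proves \eqref{equation:shell} for $v$.

Finally, let $\epsilon=n^{-2}$ and $a=\epsilon^{n-1}$. By Bernoulli's inequality,
\[
 \Big(\frac{\bar\sigma_1(A_\epsilon)}{\bar\sigma_1(\mathbb{B}_1)}\Big)^{n-1}
 \geq\big(1-n(n-1)\epsilon^n\big)(1+a)
 =1+\frac an\big(1-(n-1)a\big)>1.\qedhere
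\]
\end{proof}

\section{Drilling a tube in dimension at least 3}\label{section:surgery}

Let $\Omega^n$ be a compact connected Riemannian manifold with boundary, $n\geq3$. Suppose that an open subset of $\Omega$ is identified, by smooth coordinates $(y,t)$, with $\mathbb{R}^{n-1}\times[-1,1]$. In these coordinates $\partial\Omega$ is $\{|t|=1\}$. Put $\rho=|y|$ and $Q=\{\rho\leq1\}$. Constants $C$ may depend on $\Omega$ and on the coordinates, but never on the width $\delta$ of the tube.

Define the smooth nonincreasing function
\[
 \beta(s)=\exp\Big(2-\frac1{1-s}\Big)\ \text{ for }0\leq s<1,
 \qquad\beta(s)=0\ \text{ for }s\geq1.
\]
It satisfies $\beta(\frac12)=1$ and $-\beta'\geq\beta$. For $0<\delta<1$ let
\[
 F=t^2+\beta(\rho/\delta),\qquad\Omega_\delta=\Omega\setminus\{F>1\}.
\]
The removed set contains $\{\rho<\delta/2\}$ and is contained in $\{\rho<\delta\}$.

Consider the vector field $V=t\partial_t-\partial_\rho$, and put $q=-\partial_\rho F\geq\beta(\rho/\delta)$. On $\{F=1\}$ we have, in the Euclidean metric of the coordinates,
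\[
 V\cdot\nabla F=2t^2+q\geq F=1,\qquad|\nabla F|\leq2+q\leq3\,V\cdot\nabla F.
\]
Thus $\Omega_\delta$ has smooth boundary, and on $\{F=1\}$ its Euclidean outward unit normal $\nu$ satisfies
\begin{equation}\label{equation:transverse}
 V\cdot\nu\geq\tfrac13.
\end{equation}
Also $\Omega_\delta$ is connected. Indeed, each of its points is joined to $\Omega\setminus\{\rho<\delta\}$ by increasing $\rho$, and a path in $\Omega$ entering $\{\rho<\delta\}$ can be diverted along the connected set $\{\rho=\delta\}$.

The part of $\partial\Omega_\delta$ in $\{\rho\leq\delta\}$ is obtained by rotating about the $t$-axis the two monotone arcs $t=\pm\sqrt{1-\beta(\rho/\delta)}$, $\delta/2\leq\rho\leq\delta$. Each has length at most $2$, so this part has volume $O(\delta^{n-2})$. Consequently
\begin{equation}\label{equation:volumes}
 |\Omega_\delta|\to|\Omega|\quad\text{and}\quad
 |\partial\Omega_\delta|\to|\partial\Omega|\quad\text{as }\delta\to0.
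\end{equation}

\begin{proposition}\label{proposition:tube}
For every $k$ there is a constant $C_k$ such that, for all small $\delta$,
\[
 |\sigma_k(\Omega_\delta)-\sigma_k(\Omega)|\leq\frac{C_k}{\log\log(e/\delta)}.
\]
\end{proposition}

The proof rests on a Hardy inequality with the weight
\[
 w(\rho)=\frac1{\rho\log(e/\rho)},\qquad0<\rho\leq1.
\]
We will use that
\begin{equation}\label{equation:weight}
 1\leq w\leq\frac1\rho,\qquad w'=w^2-\frac w\rho\leq0,\qquad
 \int_\rho^1w=\log\log\frac e\rho.
\end{equation}
Set $\Omega_0=\Omega$, $Q_\delta=Q\cap\Omega_\delta$ and $\Gamma_\delta=Q\cap\partial\Omega_\delta$.

\begin{lemma}\label{lemma:hardy}
For all $0\leq\delta<1$ and all $u\in C^1(\Omega_\delta)$,
\[
 \int_{Q_\delta}w^2u^2+\int_{\Gamma_\delta}wu^2
 \leq C\Big(\int_{Q_\delta}|\nabla u|^2+\int_{\Gamma_\delta}u^2\Big).
\]
\end{lemma}

\begin{proof}
On the compact set $Q$ the metric is uniformly equivalent to the Euclidean one, so we may use the latter. Let $\delta>0$. The vector field
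\[
 X=(1-\rho)\,w\,V-5t\,\partial_t
\]
is smooth on $Q_\delta$ and tangent to the side $\{\rho=1\}$. By \eqref{equation:transverse} and \eqref{equation:weight} we have $|X|\leq7w$ on $Q_\delta$ and $X\cdot\nu\geq\frac13w-6$ on $\Gamma_\delta$. Since $\dv\partial_\rho=(n-2)/\rho$ and $n\geq3$,
\begin{align*}
 \dv X&=(2-\rho)w-5-(1-\rho)\Big(w^2+(n-3)\frac w\rho\Big)\\
 &\leq-w^2+3w-5\leq-\tfrac12w^2.
\end{align*}
The divergence theorem for $u^2X$ now gives
\begin{align*}
 \int_{\Gamma_\delta}\big(\tfrac13w-6\big)u^2
 &\leq\int_{Q_\delta}\big(-\tfrac12w^2u^2+14w|u||\nabla u|\big)\\
 &\leq\int_{Q_\delta}\big(-\tfrac14w^2u^2+196|\nabla u|^2\big),
\end{align*}
which is the assertion.

For $u\in C^1(\Omega_0)$, apply this to $u|_{\Omega_\delta}$, keep only the region $\rho\geq\delta$ on the left, and let $\delta\to0$. The left side converges monotonically. The right side converges because $\Gamma_\delta\cap\{\rho\leq\delta\}$ has volume $O(\delta^{n-2})$.
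\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:tube}]
Put $\eta=1/\log\log(e/\delta)$ and define
\[
 \chi=\max\Big\{0,\ 1-\eta\int_\rho^1w\Big\}\ \text{ on }Q,
 \qquad\chi=1\ \text{ on }\Omega\setminus Q.
\]
This is a Lipschitz function which vanishes for $\rho\leq\delta$. Since $w$ is decreasing, on $Q$ we have
\begin{equation}\label{equation:cutoff}
 |\nabla\chi|\leq C\eta w,\qquad1-\chi^2\leq2(1-\chi)\leq2\eta w.
\end{equation}

Call the two manifolds $\Omega$ and $\Omega_\delta$ by the names $M$ and $M'$, in such an order that $\sigma:=\sigma_k(M)\leq\sigma_k(M')$. In either case $\sigma\leq\sigma_k(\Omega)$. Let $E$ be the span of the first $k+1$ eigenfunctions of $M$, and take $u\in E$ with $\int_{\partial M}u^2=1$, so that $\int_M|\nabla u|^2\leq\sigma$.

The manifolds agree outside $\{\rho<\delta\}$, so $\chi u$, taken to be zero for $\rho\leq\delta$, is a Lipschitz function on $M'$. By \eqref{equation:cutoff} and Lemma \ref{lemma:hardy} applied on $M$,
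\begin{gather*}
 \|\nabla(\chi u)\|_{L^2(M')}
 \leq\|\nabla u\|_{L^2(M)}+\|u\nabla\chi\|_{L^2(M)}\leq\sqrt\sigma+C\eta,\\
 \int_{\partial M'}(\chi u)^2=1-\int_{\partial M}(1-\chi^2)u^2\geq1-C\eta,
\end{gather*}
where $C$ now also depends on $\sigma_k(\Omega)$. Once $C\eta\leq\frac12$, the space $\chi E$ has dimension $k+1$, and \eqref{equation:minmax} yields
\[
 \sigma\leq\sigma_k(M')\leq\frac{(\sqrt\sigma+C\eta)^2}{1-C\eta}\leq\sigma+C_k\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:connected-boundary}]
Suppose that $\partial\Omega$ is disconnected. A shortest path from one of its components to the union of the others is an embedded arc which meets $\partial\Omega$ only at its ends, and there orthogonally. By the tubular neighborhood theorem \cite[Chapter 4, \S6]{Hi}, it has a neighborhood diffeomorphic to $\mathbb{R}^{n-1}\times[-1,1]$. In these coordinates $\partial\Omega_\delta$ arises from $\partial\Omega$ by removing a disk from each of two components and joining the rims by a cylinder $\mathbb{S}^{n-2}\times[-1,1]$. It therefore has one component fewer. By \eqref{equation:volumes} and Proposition \ref{proposition:tube}, the three quantities change by as little as we wish. The theorem follows by induction on the number of components.
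\end{proof}

We now drill the shell of Section \ref{section:annulus}.

\begin{proof}[Proof of Theorem \ref{theorem:ball}]
Take $\Omega=A_\epsilon$ with $\epsilon=n^{-2}$. For $x=r\theta\in\Omega$ let $t=(2r-1-\epsilon)/(1-\epsilon)$, and let $y\in\mathbb{R}^{n-1}\cup\{\infty\}$ be the stereographic projection of $\theta$. The open set $\{y\neq\infty\}$ has coordinates of the required kind. By \eqref{equation:volumes} and Propositions \ref{proposition:shell} and \ref{proposition:tube}, the smooth domain $\Omega_\delta$ satisfies $\bar\sigma_1(\Omega_\delta)>\bar\sigma_1(\mathbb{B}_1)$ for small $\delta$.

Since $\Omega_\delta$ avoids $\{y=0\}$, it lies in the opposite stereographic chart $z=y/|y|^2$. There it is the compact set
\[
 \Big\{(z,t)\in\mathbb{R}^n:\ t^2+\beta\Big(\frac1{\delta|z|}\Big)\leq1\Big\},
\]
where $\beta(\infty)=0$. The defining function vanishes at the origin and is nondecreasing along rays, with positive derivative where it equals $1$. The set is thus star-shaped and bounded by a smooth radial graph, so it is diffeomorphic to $\mathbb{B}_1$. Rescaling $\Omega_\delta$ to have boundary volume $|\partial\mathbb{B}_1|$ gives the required domain.
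\end{proof}

For completeness we deduce two further statements about $n\geq 3$ that accompany these theorems in \cite{FS}.

\begin{corollary}
Let $n\geq3$. The supremum of $\bar\sigma_1$ over smooth domains in $\mathbb{R}^n$ is unchanged if the boundary is required to be connected. Among rotationally symmetric domains it is attained by $A_\epsilon$ for some $0<\epsilon<1$.
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{theorem:connected-boundary}. A rotationally symmetric domain is similar to $\mathbb{B}_1$ or to some $A_\epsilon$. Pulling back to a fixed shell by radial diffeomorphisms and using \eqref{equation:minmax}, we see that $\bar\sigma_1(A_\epsilon)$ is continuous for $0<\epsilon<1$. The test function $x_1$ gives $\sigma_1(A_\epsilon)\leq1-\epsilon^n$. Hence $\limsup\bar\sigma_1(A_\epsilon)\leq\bar\sigma_1(\mathbb{B}_1)$ both as $\epsilon\to0$ and as $\epsilon\to1$, and by Proposition \ref{proposition:shell} the maximum is attained in between.
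\end{proof}

\end{document}
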